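\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Kb}{\breve{K}}
\newcommand{\Ib}{\breve{I}}
\newcommand{\Lb}{\breve{\Lambda}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\ESt}{\widetilde{\mathscr{S}}}
\newcommand{\IW}{\widetilde{W}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Adm}{\mathrm{Adm}(\{\mu\})}
\newcommand{\Ew}{E_{\mathcal{Z}_w}}
\newcommand{\Sht}{\mathrm{Sht}^{\mathrm{loc}(m,1)}_{\mu,K}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\rdt}{\mathrm{rdt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
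\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Int}{Int}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introth}{Theorem}
\renewcommand{\theintroth}{\Alph{introth}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{EKOR strata via \'etale Frobenius coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorems of Shen, Yu and Zhang on the EKOR stratification of the Kisin--Pappas integral models. These are the smoothness of the zip period maps, the perfect smoothness of the map to restricted local Shtukas, and the smoothness, dimension, closure relation and quasi-affineness of the strata. We deduce them from one statement: over the perfection of the local model, the matrix of Frobenius gives \'etale coordinates along the fibers of the local model diagram.
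\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the special fibers of the Kisin--Pappas models \cite{KP} of Shimura varieties with parahoric level. Its aim is to derive the main theorems of Shen, Yu and Zhang \cite{SYZ} on their EKOR (\emph{Ekedahl--Kottwitz--Oort--Rapoport}) strata from a single computation with a Dieudonn\'e crystal.

The EKOR stratification was defined group theoretically by He and Rapoport \cite{HR}. It subdivides the Kottwitz--Rapoport (KR) strata, and it interpolates between the Ekedahl--Oort stratification at hyperspecial level and the KR stratification at Iwahori level. In \cite{SYZ} its geometry is obtained from two kinds of period maps: a local one on each KR stratum, and a global one on the perfection of the special fiber.

\medskip

We now fix the setting, which is that of \cite{SYZ}. Let $p>2$ and $k=\overline{\mathbb F}_p$. Let $(G,X)$ be a Shimura datum with $G_{\Q_p}$ tamely ramified and $p\nmid|\pi_1(G^{\mathrm{der}})|$. Let $\G$ be a Bruhat--Tits stabilizer group scheme and $K=\G^\circ(\Z_p)$. One of the following is assumed:
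\begin{itemize}
\item the datum is of Hodge type and $\G=\G^\circ$ (the \emph{Hodge case});
\item it is of abelian type, without adjoint factors of type $D^{\mathbb H}$;
\item it is of abelian type, $G_{\Q_p}$ is unramified, and $K$ lies in a hyperspecial subgroup.
\end{itemize}
Let $\ES_0$ be the special fiber over $k$ of the Kisin--Pappas model of level $KK^p$, with $K^p$ small. Its KR strata $\ES_0^w$ are indexed by $\Adm_K$, and its EKOR strata $\ES_0^x$ by the partially ordered set $({}^K\Adm,\leq_{K,\sigma})$. Each KR type $w$ determines a zip group $\Ew$, which acts on the reductive quotient $\G_0^\rdt$ of $\G_0=\G\otimes k$. The three statements below are Theorems A, B and C of \cite{SYZ}.

\begin{introth}[Theorem \ref{thm:zip}]
In the Hodge case, the zip period map $\zeta_w:\ES_0^w\to[\Ew\backslash\G_0^\rdt]$ is smooth for every $w\in\Adm_K$.
\end{introth}

\begin{introth}[Theorem \ref{thm:sht}]
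In the Hodge case, the map $\upsilon_K:\ES_0^\pf\to\Sht$ to the stack of $(m,1)$-restricted local Shtukas is perfectly smooth for every $m\geq2$.
\end{introth}

Here the stack is normalized so that $\upsilon_K$ lifts the map given by the local model diagram; see Remark \ref{rem:side}.

\begin{introth}[Corollaries \ref{cor:dim}, \ref{cor:qa} and \ref{cor:closure}, Theorem \ref{thm:ab}]
In all three cases, let $x\in{}^K\Adm$.
\begin{enumerate}
\item The stratum $\ES_0^x$ is non-empty, locally closed, and smooth of pure dimension $\ell(x)$. Its closure is the union of the $\ES_0^{x'}$ with $x'\leq_{K,\sigma}x$.
\item The stratum $\ES_0^x$ is quasi-affine.
\end{enumerate}
\end{introth}

Beyond Iwahori level, \cite{SYZ} proves (2) under axiom 4(c) of \cite{HR}. That axiom was later treated in \cite{GLX}, but we do not need it.

\medskip

Let us describe the earlier proofs. For Theorem A, \cite{SYZ} builds a conjugate local model and a zip, and then computes with the explicit versal Dieudonn\'e display of \cite{KP}. For Theorem B it adapts a separate argument of Xiao--Zhu \cite{XZ}. Hoff \cite{Ho1} found a gap in that argument, and Shen--Zheng \cite[before Theorem A.12]{SZ} state that it can be repaired. Quasi-affineness is reduced to Iwahori level by a study of the change of level maps. Hoff \cite{Ho2} gave another proof of Theorems A and B, by constructing stacks of truncated parahoric displays and developing the deformation theory of parahoric Dieudonn\'e displays. This also yields a smooth morphism before perfection, a further result which we do not reprove.

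Our argument runs as follows. Let $q:\ESt_0\to M_0$ be the smooth map from the de Rham torsor to the local model. We pass to the perfection \emph{on $M_0$ only}. Then $\ESt_0$ becomes smooth over a perfect ring $A$, so locally it has a smooth lift with Frobenius over $W(A)$. The Hodge filtration is described by a matrix $a$ over $W(A)$, which is a constant for relative derivations. In a basis of the Dieudonn\'e crystal, Frobenius is $g\circ\sigma\circ a$ with $g\in\G$. At the origin of the chosen coordinates, its horizontality gives
\[
dg\cdot g^{-1}\equiv-\theta \pmod p,
\]
where $\theta$ is the connection matrix. By Grothendieck--Messing theory, $\theta$ kills no non-zero tangent vector to a fiber of $q$. So $g$ is an \'etale coordinate along the fibers (Proposition \ref{prop:chart}). Theorem A follows by taking $A=k$, and Theorem B by taking $\Spec A$ \'etale over $M_0^\pf$.

Like both earlier proofs, we start from the models of \cite{KP} and the tensors of \cite{HK}. Beyond these inputs, which are listed in Section \ref{sec:models}, no displays, versal deformations or conjugate local models are used.

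Several ideas are borrowed. At hyperspecial level, Yan \cite{Yan} constructs the zip period map by trivializing Frobenius over smooth lifts. Proving transversality by a differential equation goes back to Igusa's work on the Hasse invariant \cite{Ig}. Testing Theorem B on a torsor of trivializations, fiberwise over the local model, is the strategy of \cite{XZ,SYZ}. Deducing quasi-affineness from the torsion of the Hodge bundle follows \cite{Oo,GK,SYZ}. What we add is the partial perfection, and the \'etale coordinates that it provides at parahoric level.

\medskip

The article is organized as follows. Sections \ref{sec:group} and \ref{sec:models} collect what we use from group theory and from the theory of integral models. Section \ref{sec:local} constructs the coordinates and applies them to one KR stratum. Section \ref{sec:global} applies them to the whole special fiber. Section \ref{sec:ab} passes to abelian type. We do not revisit the results of \cite{SYZ} on change of level and on Newton strata.

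\section{Group theoretic preliminaries}\label{sec:group}

In this section $\G$ is a parahoric group scheme over $\Z_p$, with generic fiber $G$. We write $\sigma$ for the Frobenius, $H=\G_0^\rdt$, $\Kb=\G(\Zb)$ and $\Kb_1=\ker(\Kb\to H(k))$. We fix a $\sigma$-stable Iwahori subgroup $\Ib\subset\Kb$.

\subsection{KR types and EKOR types}

Let $\IW$ be the Iwahori Weyl group, with length $\ell$ and Bruhat order $\leq$. Its elements and their chosen representatives in $G(\Qb)$ are denoted by the same letters. Let $W_K\subset\IW$ be the Weyl group of $H$, with set of simple reflections $J_K$. Let ${}^K\IW$ be the set of shortest representatives of $W_K\backslash\IW$.

Let $\Adm\subset\IW$ be the admissible set of a conjugacy class of cocharacters $\{\mu\}$. It has a smallest element $\tau$, of length zero. Let $\Adm_K$ be the set of shortest elements of the double cosets $W_KwW_K$ that meet $\Adm$, and put
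\[
{}^K\Adm=W_K\Adm W_K\cap{}^K\IW .
\]
For $x,x'\in{}^K\IW$, write $x'\leq_{K,\sigma}x$ if $ux'\sigma(u)^{-1}\leq x$ for some $u\in W_K$. Finally, for $x\in\IW$, let $[x]$ be the set of $\sigma$-conjugates under $\Kb$ of elements of $\Ib x\Ib$.

\begin{theorem}[Lusztig, He]\label{thm:LH}\leavevmode
\begin{enumerate}
\item The sets $[x]$ with $x\in{}^K\IW$ partition $G(\Qb)$.
\item For $x\in{}^K\IW$ we have $\bigcup_{y\leq x}[y]=\coprod_{x'\in{}^K\IW,\ x'\leq_{K,\sigma}x}[x']$.
\end{enumerate}
\end{theorem}

See \cite[Theorem 6.1 and the proof of Theorem 6.15]{HR} and \cite{He}. Both statements concern only the group $G(\Qb)$.

\subsection{The zip datum of a KR type}\label{ss:zip}

For $w\in\Adm_K$ put
\[
\Kb_w=\Kb\cap w^{-1}\Kb w,\qquad J_w=J_K\cap w^{-1}J_Kw,\qquad \sigma'(h)=\sigma(whw^{-1}).
\]
We use the following facts from Bruhat--Tits theory and \cite[proof of Theorem 6.1]{HR}.

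The images of $\Kb_w$ and $\sigma'(\Kb_w)$ in $H$ are the standard parabolic subgroups $P$ and $Q$ of types $J_w$ and $\sigma'(J_w)$. The image of $\sigma'(\Kb_w\cap\Kb_1)$ is the unipotent radical $U$ of $Q$. The map $\sigma'$ induces a homomorphism $P\to Q/U$, which is a Frobenius isogeny on the Levi quotient. The zip group
\[
\Ew=\{(h_1,h_2)\in P\times Q\mid\sigma'(h_1)=h_2U\}
\]
acts on $H$ by $g\mapsto h_1gh_2^{-1}$.

The elements of ${}^K\IW$ in $W_KwW_K$ are the $x=wv$, where $v$ runs through the set ${}^{J_w}W_K$ of shortest representatives of $W_{J_w}\backslash W_K$. They satisfy $\ell(x)=\ell(w)+\ell(v)$. For $g\in\Kb$, we have $wg\in[wv]$ if and only if the image of $g$ in $H$ lies in the orbit $\Ew\cdot v$. This orbit has dimension $\dim P+\ell(v)$, by \cite[Theorem 1.3, Propositions 7.1 and 7.3]{PWZ}.

Dividing first by $1\times U\subset\Ew$, we get
\[
[\Ew\backslash H]=[(H/U)/P],\qquad\text{where}\quad gU\cdot h=h^{-1}g\sigma'(h)U .
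\]
Thus $O_v=(\Ew\cdot v)/U$ is a $P$-orbit in $H/U$, of codimension $\dim H/P-\ell(v)$.

\section{Integral models and their local models}\label{sec:models}

From here to the end of Section \ref{sec:global} we are in the Hodge case.

\subsection{Known properties of the models}\label{ss:inputs}

Let $\ES$ be the Kisin--Pappas model over $O_{\breve E}$, where $E$ is the local reflex field. It carries an abelian scheme $\A$. Let $\mathbb D$ be the contravariant Dieudonn\'e crystal of $\A$ over $\ES_0$, with Frobenius $\varphi$. The Hodge embedding presents $\G$ as the stabilizer in $\GL(\Lambda)$ of a tensor $s\in\Lambda^\otimes$, where $\Lambda$ is dual to the $\Z_p$-lattice that defines the Siegel moduli problem. Put $\Lb=\Lambda\otimes\Zb$. We normalize $\mu$ to have weights $0$ and $1$ on $\Lambda$.

Let $LG$ and $L^+\G$ be the Witt vector loop groups \cite{Zhu}. Let $M^\infty\subset LG$ be the closed perfect subscheme with $M^\infty(k)=\Kb\Adm\Kb$. We use the following results.

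\begin{itemize}
\item[(I1)] The morphism from $\ES$ to the Siegel moduli scheme is finite and unramified. Indeed, $\ES$ is the normalization of a closed subscheme whose formal branches are normal \cite[Proposition 4.2.2]{KP}.

\item[(I2)] There is a tensor $s_\dR\in H^1_\dR(\A/\ES)^\otimes$, and the isomorphisms $\bar e:(\Lambda\otimes\mathcal O,s)\to(H^1_\dR,s_\dR)$ form a $\G$-torsor $\ESt\to\ES$. The rule $q(\bar e)=\bar e^{-1}(\Fil^1)$ defines a smooth morphism $q:\ESt\to M$ of relative dimension $n=\dim G$. Here the local model $M$ is an $O_{\breve E}$-flat closed subscheme of a Grassmannian of $\Lambda$ \cite[Proposition 4.2.6, Theorem 4.2.7]{KP}.

\item[(I3)] For a point $a$ of $M^\infty$, the matrices $a$ and $pa^{-1}$ are integral. The map $a\mapsto pa^{-1}\Lambda/p\Lambda$ identifies $L^+\G\backslash M^\infty$ with the perfection of the special fiber $M_0$ of $M$. See \cite[Corollary 21.6.10]{SW}, \cite[Theorem 2.15]{HPR} and, for the description by lattices, \cite[\S3]{Zho}.

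\item[(I4)] For $z\in\ES_0(k)$, the Dieudonn\'e module $D_z$ has a $\varphi$-invariant tensor $s_z$ lifting $s_\dR$, and $(D_z,s_z)\simeq(\Lb,s)$. For any lift of $z$ to $\ES(O_F)$, with $F/\breve E$ finite, the Berthelot--Ogus isomorphism matches $s_z$ with $s_\dR$. See \cite[\S\S3.3, 4.2]{KP} and \cite{Bl}.

\item[(I5)] The $s_z$ are the values of a tensor $s_\cris$ of the Dieudonn\'e module $\mathbb D(W(\mathcal O))$ on the perfection $\ES_0^\pf$ \cite[Proposition 3.3.1]{HK}.
\end{itemize}

Throughout, \cite{KP} is to be read with the correction in \cite[\S1.3]{KPZ}, which requires the Hodge embedding to be \emph{very good}. This correction applies equally to the inputs of \cite{SYZ}. We make no other use of that condition.

\subsection{Frames and strata}

A \emph{frame} at $z\in\ES_0(k)$ is an isomorphism $e:(\Lb,s)\to(D_z,s_z)$. Since $\G$ is smooth, each $\bar e\in\ESt_0(k)$ lifts to a frame. Define $b(e)\in G(\Qb)$ by $e^{-1}\varphi e=\sigma\circ b(e)$. Then
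\begin{equation}\label{eq:action}
b(eh)=\sigma^{-1}(h)^{-1}\,b(e)\,h\qquad(h\in\Kb).
\end{equation}
The Hodge filtration is the kernel of $\varphi$ modulo $p$, so $q(\bar e)=p\,b(e)^{-1}\Lb/p\Lb$. As $\Kb=G(\Qb)\cap\GL(\Lb)$, it follows that
\begin{equation}\label{eq:point}
b(e)\in\Kb a\quad\text{for every $a\in M^\infty(k)$ lying over $q(\bar e)$.}
\end{equation}

For $x\in{}^K\Adm$, the \emph{EKOR stratum} $\ES_0^x$ consists of the points with $b(e)\in[x]$. These sets partition $\ES_0(k)$, by Theorem \ref{thm:LH}(1). For their non-emptiness we rely, like \cite{SYZ}, on work of Zhou, but only for the smallest stratum.

\begin{itemize}
\item[(I6)] The set $\ES_0^\tau$ meets each connected component of $\ES_0$. This is axiom 5 of \cite{HR} at Iwahori level, combined with the surjective change of level map; see \cite[\S\S7--8]{Zho}.
\end{itemize}

For $w\in\Adm_K$, let $C_w=pw^{-1}\Lb/p\Lb\in M_0(k)$, with $\G_0$-orbit $M_0^w$ and scheme theoretic stabilizer $\Gamma_w$. The \emph{KR stratum} $\ES_0^w$ is the descent of $q^{-1}(M_0^w)$ to $\ES_0$. (The letter $w$ always indexes a KR stratum, and $x$ or $\tau$ an EKOR stratum.) The fiber $Y_w=q^{-1}(C_w)$ is a $\Gamma_w$-torsor over $\ES_0^w$. By (I3), $M_0^w$ is a union of Iwahori orbits of dimensions $\ell(wv)$, for $v\in{}^{J_w}W_K$. Hence $\ES_0^w$ is smooth of pure dimension
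\begin{equation}\label{eq:dimKR}
\dim M_0^w=\ell(w)+\dim H/P .
\end{equation}

\begin{lemma}\label{lem:stab}
The group $\Gamma_w$ is smooth, and the preimage of $\Gamma_w(k)$ in $\Kb$ is $\Kb_w$. In particular $\Gamma_w$ maps onto $P$.
\end{lemma}

\begin{proof}
An element of $\Kb$, or of $\mathfrak g=\Lie\G_{\Zb}$, preserves $C_w$ if and only if it preserves the lattice $w^{-1}\Lb$. This gives the second claim. Since $\mathfrak g=\mathfrak g[1/p]\cap\End\Lb$, it also shows that $\Lie\Gamma_w$ is the image of $\mathfrak g\cap w^{-1}\mathfrak gw$.

Let $\mathfrak f$ be the facet of $\Kb$, and let $\G_\Omega$ be the smooth Bruhat--Tits group scheme of $\Omega=\mathfrak f\cup w^{-1}\mathfrak f$ \cite{BT}. Each of its root subgroups is the smaller of those of the two facets, so its Lie algebra is $\mathfrak g\cap w^{-1}\mathfrak gw$. Its special fiber is smooth and therefore maps into $(\Gamma_w)_{\mathrm{red}}$. Thus $\Lie(\Gamma_w)_{\mathrm{red}}=\Lie\Gamma_w$.
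\end{proof}

\section{The Hodge case: Frobenius coordinates and zips}\label{sec:local}

\subsection{Frames in families}\label{ss:lift}

Let $A$ be the perfection of a $k$-algebra of finite type, and let $R$ be \'etale over $A[t_1,\dots,t_d]$, with $d\geq0$. Let $\Rt$ be the $p$-adically complete, formally \'etale lift of $R$ over $W(A)\langle t_1,\dots,t_d\rangle$. It is $p$-torsion free. It has a Frobenius lift $\sigma$ which extends that of $W(A)$ and satisfies $\sigma(t_i)=t_i^p$. Since $R^\pf=R\otimes_{A[t]}A[t^{1/p^\infty}]$, we have
\begin{equation}\label{eq:sum}
W(R^\pf)=\widehat{\bigoplus}_{\alpha}\ \Rt\,t^\alpha,\qquad \alpha\in(\Z[1/p]\cap[0,1))^d .
\end{equation}
Each $k$-point $y$ of $R$ gives a $\sigma$-equivariant map $\Rt\subset W(R^\pf)\to\Zb$, called the \emph{value at $y$}. The ring $R$ is reduced and its $k$-points are dense. Looking at the leading $p$-adic term, we conclude:
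\begin{equation}\label{eq:values}
\text{if all values of $r\in\Rt[1/p]$ are integral (resp.\ zero), then $r\in\Rt$ (resp.\ $r=0$).}
\end{equation}
The case $d=0$ shows that the same holds for $W(R^\pf)$.

\begin{lemma}\label{lem:frame}
Let $\bar e:\Spec R\to\ESt_0$ be a morphism such that $q\circ\bar e$ factors through $\Spec A$, and put $D=\mathbb D(\Rt)$. Then $s_\cris\in D^\otimes$, and $\bar e$ lifts to an isomorphism $e:(\Lambda\otimes\Rt,s)\to(D,s_\cris)$.
\end{lemma}

We call such an $e$ a frame over $\Rt$.

\begin{proof}
By (I5), $s_\cris$ lies in $D^\otimes\otimes_{\Rt} W(R^\pf)$. We must show that its components in \eqref{eq:sum} with $\alpha\neq0$ vanish. By \eqref{eq:values} this can be checked over each $k$-point of $A$, so assume $A=k$.

Then $\bar e$ maps into the fiber of $q$ over one point. As $M$ is flat, this point lifts to $M(O_F)$ for some finite $F/\breve E$. As $q$ is smooth, $\bar e$ lifts to a morphism $\Spf(\Rt\otimes_{\Zb} O_F)\to\ESt$. By rigidity of quasi-isogenies of $p$-divisible groups, the rational de Rham cohomology of this family is identified with $D\otimes_{\Zb}F$. At each point this is the Berthelot--Ogus isomorphism \cite{BO}. So $s_\dR$ gives an element of $D^\otimes\otimes_{\Zb} F$, which by (I4) has the same values as $s_\cris$. The two are therefore equal, which proves the first claim.

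Now let $A$ be arbitrary again, and let $e:\Lambda\otimes\Rt\to D$ be any lift of $\bar e$. It is an isomorphism, and $e^{-1}(s_\cris)\equiv s$ modulo $p$ by (I4) and \eqref{eq:values}. Suppose that $e^{-1}(s_\cris)=s+p^i\delta$ with $i\geq1$. By smoothness of $\G$, at each $k$-point $y$ there is a frame of the form $e(y)(1+p^i\xi_y)$. Hence $\delta(y)\equiv\xi_y\cdot s$ modulo $p$, for the Lie algebra action on tensors. Thus $\delta$ modulo $p$ takes its values in the fixed subspace $\End(\Lambda\otimes k)\cdot s$. As $R$ is reduced, $\delta\equiv\xi\cdot s$ modulo $p$ for some $\xi\in\End(\Lambda\otimes\Rt)$. Then $e(1+p^i\xi)$ matches the tensors modulo $p^{i+1}$, and we pass to the limit.
\end{proof}

\subsection{Frobenius as a coordinate}

Let $A$ be as above and $a\in M^\infty(A)$. By (I3), $a$ gives a map $\Spec A\to M_0$. The scheme
\[
Y_a=\ESt_0\times_{M_0}\Spec A
\]
is smooth of relative dimension $n$ over $A$. We do not take its perfection.

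\begin{proposition}\label{prop:chart}
The scheme $Y_a$ is covered by open subsets $Y=\Spec R$ as in \ref{ss:lift}, each with a frame $e$ over $\Rt$ lifting the tautological $\bar e$, such that
\[
e^{-1}\varphi e=g\circ\sigma\circ a\quad\text{with }g\in\G(\Rt),
\]
and the reduction of $g$ modulo $p$ is an \'etale morphism $\bar g:Y\to\G_0\times\Spec A$.
\end{proposition}

\begin{proof}
Fix a $k$-point $y$ of $Y_a$. Choose an affine neighborhood $\Spec R$ with \'etale coordinates $t_1,\dots,t_n$ over $A$ \emph{which vanish at $y$}. Choose $e$ by Lemma \ref{lem:frame}. The displayed formula defines a matrix $g$ over $\Rt[1/p]$. By \eqref{eq:point} all values of $g$ lie in $\Kb$. So $g$ is integral and fixes $s$, by \eqref{eq:values}, and its determinant is a unit. That is, $g\in\G(\Rt)$.

The module $D$ has a connection relative to $W(A)$. In the frame $e$, write it as $\nabla_i=\partial_i+\theta_i$, where $\partial_i=\partial/\partial t_i$ and $\theta_i\in\End(\Lambda\otimes\Rt)$. The matrix of $\varphi$ is $B=g\,\sigma(a)$. The horizontality of $\varphi$ means that
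\[
\partial_iB+\theta_iB=p\,t_i^{p-1}B\,\sigma(\theta_i).
\]
The entries of $a$ lie in $W(A)$, so $\partial_i\sigma(a)=0$. Multiplying by $\sigma(a)^{-1}$ on the right gives
\[
\partial_ig+\theta_ig=t_i^{p-1}\,g\;\sigma(a\cdot\theta_i\cdot pa^{-1}).
\]
The matrices $a$ and $pa^{-1}$ are integral, and $t_i(y)=0$. Therefore, with $\theta=\sum\theta_i\,dt_i$,
\begin{equation}\label{eq:key}
d\bar g=-\theta\,\bar g\qquad\text{at }y .
\end{equation}

Let $\eta$ be a tangent vector at $y$ to the fiber of $Y_a\to\Spec A$, with $d\bar g(\eta)=0$. We claim that $\eta=0$. View $\eta$ as a $k[\epsilon]$-point of $\ESt_0$. By \eqref{eq:key} we have $\theta(\eta)=0$. This says that the basis $\eta^*\bar e$ is constant under the crystalline identification
\[
H^1_\dR(\A_\eta)\simeq H^1_\dR(\A_y)\otimes k[\epsilon].
\]
As $\eta$ lies in a fiber of $q$, the Hodge filtration is constant in this basis. By Grothendieck--Messing theory \cite{Me}, $\A_\eta$ is the trivial deformation of $\A_y$. Its polarization and level structure are then constant by rigidity. By (I1), the image of $\eta$ in $\ES_0$ is constant. The identification above is thus the tautological one, and the constancy of $\eta^*\bar e$ gives $\eta=0$.

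The source and target of $\bar g$ are smooth of relative dimension $n$ over $A$. Hence $\bar g$ is \'etale near $y$. We shrink $\Spec R$ accordingly. The resulting open sets contain all $k$-points, so they cover $Y_a$.
\end{proof}

\subsection{The zip period map of a KR stratum}

Fix $w\in\Adm_K$. For a frame $e$ lifting $\bar e\in Y_w(k)$, \eqref{eq:point} lets us write $e^{-1}\varphi e=g(e)\circ\sigma\circ w$ with $g(e)\in\Kb$. Then
\begin{equation}\label{eq:g}
g(eh)=h^{-1}g(e)\sigma'(h)\qquad(h\in\Kb_w).
\end{equation}
Two lifts of $\bar e$ differ by an element of $\Kb_w\cap\Kb_1$. By \ref{ss:zip}, the image $\zeta^\#(\bar e)$ of $g(e)$ in $H/U$ therefore depends only on $\bar e$.

\begin{theorem}\label{thm:zip}
The map $\zeta^\#$ is a smooth morphism $Y_w\to H/U$, equivariant for $\Gamma_w\to P$. It descends to a smooth morphism $\zeta_w:\ES_0^w\to[(H/U)/P]=[\Ew\backslash H]$.
\end{theorem}

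\begin{proof}
Apply Proposition \ref{prop:chart} with $A=k$ and $a=w$. Locally on $Y_w$, the map $\zeta^\#$ is the \'etale morphism $\bar g$ followed by the smooth projection $\G_0\to H/U$. As $Y_w$ is reduced, these local morphisms glue. They are equivariant by \eqref{eq:g}, because $Y_w\times\Gamma_w$ is reduced. Finally, $Y_w\to\ES_0^w$ is a smooth cover by Lemma \ref{lem:stab}, so $\zeta_w$ is smooth.
\end{proof}

\begin{remark}
This is the morphism $\zeta_w$ defined in \cite[\S3.4]{SYZ}. There it is given by a zip whose $P$-torsor is $Y_w\times^{\Gamma_w}P$. The rest of such a zip amounts to an equivariant map $Y_w\to H/U$. In \cite{SYZ} it is defined by comparing $\varphi$ and $p\varphi^{-1}$ with their analogues for $\sigma\circ w$, on the graded pieces of the Hodge and conjugate filtrations. On $k$-points this comparison sends the class of $e$ to that of $e\,g(e)$. Since $Y_w$ is reduced, that map is $\zeta^\#$.
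\end{remark}

\begin{corollary}\label{cor:dim}
Each $\ES_0^x$ is locally closed, and smooth of pure dimension $\ell(x)$.
\end{corollary}

\begin{proof}
Write $x=wv$ as in \ref{ss:zip}. The element $b(e)=\sigma^{-1}(g(e))\,w$ is $\sigma$-conjugate under $\Kb$ to $w\,g(e)$. So the preimage of $\ES_0^x$ in $Y_w$ is $(\zeta^\#)^{-1}(O_v)$. By Theorem \ref{thm:zip}, $\ES_0^x$ is locally closed and smooth, of pure codimension $\dim H/P-\ell(v)$ in $\ES_0^w$. By \eqref{eq:dimKR} its dimension is $\ell(w)+\ell(v)=\ell(x)$.
\end{proof}

\begin{corollary}\label{cor:qa}
Each $\ES_0^x$ is quasi-affine.
\end{corollary}

\begin{proof}
The Hodge bundle $\omega=\det\Fil^1$ is ample on the Siegel moduli scheme \cite{MB}, hence on $\ES_0^x$ by (I1). So it suffices to trivialize a power of $\omega$ on $\ES_0^x$.

On $\ES_0^w$, the bundle $\omega$ is associated with the torsor $Y_w$ and the character $\chi=\det(\,\cdot\mid C_w)$ of $\Gamma_w$. Write $O_v=\Delta\backslash\Gamma_w$, with $\Delta$ the stabilizer of a point. If $\chi^N$ is trivial on $\Delta$, then $\chi^{-N}$ is an invertible eigenfunction on $O_v$, and its pullback by $\zeta^\#$ trivializes $\omega^N$ on $\ES_0^x$. Such an $N>0$ exists unless $\Delta$ contains a non-trivial torus.

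Suppose that it does. The kernel of $\Gamma_w\to P$ is unipotent, so some non-trivial cocharacter $\lambda$ of $P$ fixes a point $gU$ of $O_v$. After conjugating in $P$, we may assume that $\lambda$ lies in the standard maximal torus $T$ of $H$. Then $g^{-1}\lambda g$ and $\sigma'\circ\lambda$ are cocharacters of $TU$ which agree modulo $U$, so they are conjugate. Hence $\sigma'\circ\lambda\in W_K\lambda$. Choose a norm on $X_*(T)_{\mathbb R}$ invariant under the finite group generated by the relative Weyl group of $G_{\Qb}$ and the Galois action. Then $W_K$ preserves the norm, while $\sigma'$ multiplies it by $p$. This forces $\lambda=0$, a contradiction.
\end{proof}

\section{The Hodge case: restricted local Shtukas}\label{sec:global}

\subsection{The global period map}

Put
\[
M^\rdt=\ker(L^+\G\to H^\pf)\backslash M^\infty .
\]
By (I3) this is an $H^\pf$-torsor over $M_0^\pf$. The group $L^+\G$ acts on it by $b\cdot h=\sigma^{-1}(h)^{-1}bh$, which is $\sigma$-conjugation by $\sigma^{-1}(h)$. If $h\equiv1$ modulo $p^2$, then $bhb^{-1}\equiv1$ modulo $p$, since $b$ and $pb^{-1}$ are integral. So for $m\geq2$ the action factors through the group $L^m\G:R\mapsto\G(W_m(R))$. The stack of $(m,1)$-restricted local Shtukas is
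\[
\Sht=[M^\rdt/L^m\G].
\]

By Lemma \ref{lem:frame} with $R=A$, frames exist \'etale locally on $\ES_0^\pf$. They form an $L^+\G$-torsor. The rule $e\mapsto b(e)$ is a morphism from this torsor to $M^\infty$ by \eqref{eq:point}, and it is equivariant by \eqref{eq:action}. Let $\ES^{(m)}$ be the induced $L^m\G$-torsor, so that $\ES^{(1)}=\ESt_0^\pf$. We obtain an equivariant morphism and its quotient,
\[
f:\ES^{(m)}\to M^\rdt,\qquad \upsilon_K:\ES_0^\pf\to\Sht .
\]
By \eqref{eq:point}, $\upsilon_K$ lifts the map $\lambda_K:\ES_0^\pf\to[M_0/\G_0]^\pf$ defined by $q$.

\begin{remark}\label{rem:side}
In \cite{SYZ} the cosets are written on the other side. With the convention $\varphi=\sigma\circ b$, which is also theirs, the Hodge filtration is a function of the coset $L^+\G\,b$. So the side used here is the one for which $\upsilon_K$ lifts $\lambda_K$, as \cite[Theorem 4.4.3]{SYZ} requires. An adjustment of normalization is also made in \cite{Ho2}. The statements of Theorems A and C are unaffected.
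\end{remark}

Recall that a morphism of perfect schemes is \emph{perfectly smooth} if, \'etale locally on the source, it is \'etale over a perfect affine space over the target \cite[Appendix A]{Zhu}. Such morphisms are open, and are stable under composition and base change.

\begin{theorem}\label{thm:sht}
The morphism $f$, and hence $\upsilon_K$, is perfectly smooth.
\end{theorem}

\begin{proof}
As $\G$ is smooth, the torsor $M^\infty\to M_0^\pf$ has a section $a$ over some affine \'etale cover $\Spec A\to M_0^\pf$. Take $(Y,e,g)$ as in Proposition \ref{prop:chart}. The schemes $Y^\pf$ form an \'etale cover of $\ES^{(1)}$, and $b(e)=\sigma^{-1}(g)\,a$ over $Y^\pf$. So $f_0=f(e):Y^\pf\to M^\rdt$ is the composite
\[
Y^\pf\xrightarrow{\ \bar g\ }\G_0^\pf\times\Spec A\longrightarrow H^\pf\times\Spec A\xrightarrow{\ h\mapsto\sigma^{-1}(h)a\ }M^\rdt .
\]
The outer arrows are \'etale and the middle one is perfectly smooth. Thus $f_0$ is perfectly smooth.

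Let $N=\ker(L^m\G\to L^1\G)$, which is the perfection of a smooth group. The map $(y,u)\mapsto e(y)u$ identifies $Y^\pf\times N$ with the pullback of $\ES^{(m)}\to\ES^{(1)}$ to $Y^\pf$. On it, $f$ is the composite of $f_0\times\mathrm{id}$ and the action map $M^\rdt\times N\to M^\rdt$. The action map is isomorphic to the first projection, so it too is perfectly smooth.
\end{proof}

\subsection{Closure relation and non-emptiness}

\begin{corollary}\label{cor:closure}
For $x\in{}^K\Adm$ we have $\overline{\ES_0^x}=\coprod_{x'\leq_{K,\sigma}x}\ES_0^{x'}$. Moreover, $\ES_0^x$ meets every connected component of $\ES_0$.
\end{corollary}

\begin{proof}
We argue on $k$-points. Let $Z_x$ be the image of $[x]$ in $M^\rdt$. By the closure relation for Schubert cells, the image of $\Ib x\Ib$ is dense in the image of $\bigcup_{y\leq x}\Ib y\Ib$, and the latter image is closed. It is stable under $\Ib$, and the flag variety $\Ib\backslash\Kb$ is proper. So the union of its translates under $\Kb$ is closed, and equals $\overline{Z_x}$. Theorem \ref{thm:LH}(2) gives
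\[
\overline{Z_x}=\coprod_{x'\leq_{K,\sigma}x}Z_{x'} .
\]
The preimage of $\ES_0^x$ in $\ES^{(m)}$ is $f^{-1}(Z_x)$. Both $f$ and the surjection $\ES^{(m)}\to\ES_0^\pf$ are open, so taking preimages commutes with closure. This proves the first claim. In particular $\ES_0^\tau\subset\overline{\ES_0^x}$, and the second claim follows from (I6).
\end{proof}

Every component of $\ES$ has non-empty special fiber, because CM abelian varieties have potentially good reduction. So all strata are non-empty, and Theorem C is proved in the Hodge case.

\section{Passage to abelian type}\label{sec:ab}

Now let $(G,X)$ be in one of the other two cases of the introduction. As in \cite[\S5]{SYZ}, we descend from a datum of Hodge type.

\subsection{The models of abelian type}\label{ss:ab}

We recall the construction in \cite[\S4.6]{KP}. It uses a datum $(G',X',\G')$ in the Hodge case, with the same adjoint datum and the same adjoint parahoric group scheme $\G^{\mathrm{ad}}$. The center of $G'$ is a torus, its closure $\mathcal C$ in $\G'$ is smooth, and $\G'/\mathcal C=\G^{\mathrm{ad}}$. Let $\ES'^+$ be the neutral component of the model for $G'$ at infinite prime-to-$p$ level. At infinite prime-to-$p$ level, the model for $G$ is a finite disjoint union of copies of
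\begin{equation}\label{eq:ab}
[\ES'^+\times\mathscr A(G_{\Z_{(p)}})]/\mathscr A(G'_{\Z_{(p)}})^\circ .
\end{equation}
We need two properties of this construction. First, $\mathscr A(G'_{\Z_{(p)}})^\circ$ acts on $\ES'^+$ through prime-to-$p$ Hecke operators and elements of $G^{\mathrm{ad}}(\Q)^+\cap\G^{\mathrm{ad}}(\Z_p)$. Second, at finite level, each component of the model for $G$ thereby acquires a finite \'etale cover by the neutral component of a finite level model for $G'$.

Let $W_a$ be the affine Weyl group. The map to the adjoint Iwahori Weyl group is injective on $W_a\tau$. There it respects lengths, Bruhat orders, admissible sets, and multiplication by $W_K$ on both sides. So $G$ and $G'$ have the same ordered set ${}^K\Adm$, with the same length function.

\subsection{Descent of the strata}

\begin{lemma}
The EKOR strata of $\ES'^+_0$ are stable under $\mathscr A(G'_{\Z_{(p)}})^\circ$.
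\end{lemma}

\begin{proof}
Prime-to-$p$ Hecke operators do not change $(D_z,\varphi,s_z)$. Let $\gamma\in G^{\mathrm{ad}}(\Q)^+\cap\G^{\mathrm{ad}}(\Z_p)$, and lift $z$ to an $O_F$-point. The cover with infinite level at $p$ gives a crystalline representation $\rho:\mathrm{Gal}(\overline F/F)\to\G'(\Z_p)$. By \cite[\S3.3]{KP}, the torsor of frames at $z$, with its Frobenius, is obtained by applying Kisin's tensor functor to the representations $r\circ\rho$, for $r\in\mathrm{Rep}_{\Z_p}\G'$. It is therefore functorial for automorphisms of $\G'$.

The element $\gamma$ acts on the whole tower of Shimura varieties, and it conjugates the action of $\G'(\Z_p)$ by $\Int(\gamma)$. So it replaces $\rho$ by $\Int(\gamma)\circ\rho$, and hence the class of $b=b(e)$ by that of $\Int(\gamma)(b)$. Since $\mathcal C$ is smooth, $\gamma$ lifts to some $c\in\G'(\Zb)$. Then
\[
\Int(\gamma)(b)=c\,b\,\sigma(c)^{-1}\cdot u,\qquad u=\sigma(c)c^{-1}\in\mathcal C(\Zb).
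\]
The element $u$ is central in $\G'(\Zb)$, so it lies in the Iwahori subgroup. As it is also central in $G'$, multiplication by $u$ preserves each set $[x]$.
\end{proof}

The EKOR stratum of type $x$ for $G$ is defined, as in \cite{SYZ}, by putting the stratum of type $x$ of $\ES'^+_0$ in place of $\ES'^+$ in \eqref{eq:ab}. The lemma shows that this makes sense.

\begin{theorem}\label{thm:ab}
Theorem C holds for $(G,X)$.
\end{theorem}

\begin{proof}
Under the finite \'etale covers of \ref{ss:ab}, the preimage of $\ES_0^x$ is the stratum of type $x$ in the special fiber of a component of a model for $G'$. This stratum has all the properties in Theorem C, by Corollaries \ref{cor:dim}, \ref{cor:qa} and \ref{cor:closure}. Non-emptiness, local closedness, smoothness, dimension and the closure relation descend along finite \'etale surjections. So does quasi-affineness, since the norm of an ample line bundle is ample.
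\end{proof}

\end{document}
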